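\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumitem,xcolor}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}
\usepackage{fullpage,palatino}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\zone}{\{0,1\}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\fbs}{\mathsf{fbs}}
\newcommand{\cert}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\AND}{\mathsf{AND}}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\F}{\mathbb{F}}

\title{A Short Proof of Incondensability in the Query Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a Boolean function $f$ of complexity $\M(f)$ have a restriction to $O(\M(f))$ variables that is about as hard as $f$? Kayal, Mittal, Nalli, Paraashar, Polisetty, Sarma and Saurabh (2026) showed that every such restriction may have complexity only $\tilde O(\M(f)^{2/3})$. Their theorem covers block sensitivity, fractional block sensitivity, certificate complexity, and deterministic, zero-error, $\AND$- and $\OR$-query complexity.

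We give a short, self-contained proof of this theorem. One counting observation about Rubinstein's function settles the first three measures. For the query measures we attach pointers to the same function. Its restrictions are then evaluated by a knockout tournament, and one elementary lower bound serves for all the query measures, including bounded-error randomized query complexity.

In a separate section we encode the pointers with a Reed--Solomon code and lower the exponent for the query measures to $1/2$. For deterministic query complexity this is optimal up to a logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Hardness condensation turns a hard function into a function on fewer variables that is harder relative to its input length. Buresh-Oppenheim and Santhanam \cite{BOS06} proposed it as a route to circuit lower bounds, and Razborov \cite{Raz16} used it to prove trade-offs in proof complexity. G\"o\"os, Newman, Riazanov and Sokolov \cite{GNRS24} asked how much can be achieved merely by fixing variables. For a complexity measure $\M$ of Boolean functions, the question reads as follows.
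\begin{quote}
Does every $f$ have a restriction $\rho$ with $O(\M(f))$ free variables and $\M(f|_\rho)=\Omega(\M(f))$?
\end{quote}
If so, $\M$ is said to \emph{condense losslessly}. Sensitivity and degree have this property, and Mackenzie \cite{Mac26} recently proved its analogue for deterministic communication complexity.

Deterministic query complexity $\D$ does not have it. The authors of \cite{GNRS24} found a function whose restrictions to $O(\D(f))$ variables all have query complexity $\tilde O(\D(f)^{3/4})$. Kayal et al.\ \cite{KMN26}, in a paper that incorporates \cite{NPS26}, lowered the exponent to $2/3$ and obtained the same exponent for several other measures. They also showed that the exponent for $\D$ cannot go below $1/2$.

The difficult part of their negative result concerns the query measures. Their example, like that of \cite{GNRS24}, is a cheat-sheet version \cite{ABK16} of the Tribes function, in which logarithmically many copies of Tribes spell out the address of a cell. A restriction is evaluated by recovering this address bit by bit. Each bit needs a two-stage procedure, driven by an averaging argument over partly fixed certificates. The lower bounds use an adversary and, in the zero-error case, a reduction to the bound of Jain and Klauck \cite{JK10} for Tribes.

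In this article we change the example so that these steps are not needed. The whole proof consists of one counting lemma, one lower bound and one three-step algorithm, and it uses no outside result.

\subsection{Our Results}

The first two theorems together contain the main negative result of \cite{KMN26}. The measures are defined in Section~\ref{sec:prelims}.

\begin{restatable}{theorem}{CertThm}
\label{thm:cert}
For every integer $k\ge2$ there is a function $f$ on $n=k^4$ variables with $\bs(f)=\fbs(f)=\cert(f)=k^3$, such that every restriction $\rho$ with $m$ free variables satisfies
\[ \bs(f|_\rho)\le\fbs(f|_\rho)\le\cert(f|_\rho)\le m/k+k^2 . \]
\end{restatable}

For $m=O(k^3)=O(n^{3/4})$ the bound is $O(\sqrt n)=O(\bs(f)^{2/3})$. This is \cite[Theorem~1.1]{KMN26}.

\begin{restatable}{theorem}{QueryThm}
\label{thm:query}
For every power of two $k\ge2$ there is a function $F$ on $n=\Theta(k^5\log k)$ variables for which $\D_0$, $\D_\wedge$, $\R$, $\R_0$ and $\D$ are all $\Theta(k^3)$, such that every restriction $\rho$ with $m$ free variables satisfies
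\[ \D(F|_\rho)\le m/k+O(k^2\log k). \]
After negating the inputs of $F$, the same holds with $\D_1,\D_\vee$ in place of $\D_0,\D_\wedge$.
\end{restatable}

Here $k^3$ is both $O(n^{3/5})$ and $\tilde\Omega(n^{3/5})$. Each measure $\M$ in the theorem is at most $\D$, so for $m=O(n^{3/5})$ we get
\[ \M(F|_\rho)=O(k^2\log k)=\tilde O(n^{2/5})=\tilde O(\M(F)^{2/3}). \]
This gives \cite[Theorems~1.2--1.4]{KMN26}, and it extends them to the bounded-error measure $\R$.

Our last result is not needed for the first two. It shows that a variant of $F$ loses even more under restrictions.

\begin{restatable}{theorem}{TightThm}
\label{thm:tight}
For every power of two $k\ge2$ there is a function $G$ on $\Theta(k^3\log k)$ variables for which $\D_0$, $\D_\wedge$, $\R$, $\R_0$ and $\D$ are all $\Theta(k^2)$, such that every restriction $\rho$ with $m$ free variables satisfies
\[ \D(G|_\rho)=O\big((m/k+k)\log k\big). \]
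After negating the inputs of $G$, the same holds with $\D_1,\D_\vee$ in place of $\D_0,\D_\wedge$.
\end{restatable}

For $m=O(\D(G))$ the bound is $O(\sqrt{\D(G)}\log\D(G))$. By \cite[Theorem~1.5]{KMN26}, every function $h$ has a restriction to $\Theta(\D(h))$ variables with query complexity $\Omega(\sqrt{\D(h)})$. So $1/2$ is the right exponent for $\D$, which closes a gap left open in \cite{KMN26}. We quote their positive results only for this comparison and for Table~\ref{tab:summary}, and we do not reprove them.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
\textbf{Measure} & \textbf{Negative, earlier} & \textbf{Negative, here} & \textbf{Positive \cite{KMN26}}\\
\hline
$\bs,\fbs,\cert$ & $2/3$ \cite{KMN26} & $2/3$ & $1/2$\\
\hline
$\D$ & $2/3$ \cite{KMN26} & $1/2$ & $1/2$\\
\hline
$\D_0,\D_1,\D_\wedge,\D_\vee$ & $2/3$ \cite{KMN26} & $1/2$ & --\\
\hline
$\R_0$ & $2/3$ \cite{KMN26} & $1/2$ & $1/3$\\
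\hline
$\R$ & $3/4$ \cite{GNRS24} & $1/2$ & $1/3$\\
\hline
\end{tabular}
\caption{Condensation exponents, ignoring logarithmic factors.}
\label{tab:summary}
\end{table}

\subsection{Proof Ideas}

\noindent{\bf Incondensability of $\bs$ and $\cert$:}
We use the version of Rubinstein's function \cite{Rub95} with aligned blocks, due to Nalli, Polisetty and Sarma \cite{NPS26}. It has $k^3$ candidates for making the output $1$, arranged in $k^2$ rows. Apart from one candidate per row, keeping a candidate possible costs $k$ free variables. A restriction to $O(k^3)$ variables therefore keeps only $O(k^2)$ of them. The count is essentially the one in \cite{NPS26,KMN26}. Applying it to the terms of a DNF removes their case analysis of $0$-inputs, and lets us use it again for the query measures.

\medskip
\noindent{\bf Incondensability of $\D$ and its variants:}
Having few candidates is not enough for a decision tree, since testing one of them means reading a whole row. We therefore require a winning candidate to hold, for every other row, a pointer to a bit that disqualifies that row. Of any two candidates in different rows, one can then be eliminated with $O(\log k)$ queries, and only the last one needs a full test. The unrestricted function remains hard because the disqualifying bits have to be found by search.

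This use of pointers comes from G\"o\"os, Pitassi and Watson \cite{GPW18}, and our hard inputs, with one hidden bit in each row, are the usual ones for their function. Keeping all the pointers in one cell resembles a cheat sheet \cite{ABK16}. Ambainis et al.\ \cite{ABB17} mention this variant and set it aside because the cells become too long, which does no harm here. The $k^2\times k$ shape and elimination in pairs both appear in \cite{KMN26} (see their Claim~4.5). What is new is the combination with Rubinstein's blocks, which leaves so few candidates that elimination in pairs is enough.

\medskip
\noindent{\bf The exponent $1/2$:}
If each list of pointers must be a codeword, then a list with few free bits has at most one legal value. Many candidates can then be eliminated with one query, by testing the position to which the most lists point. That step is adapted from the popular-variable argument in \cite[Lemma~4.8]{KMN26}.

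\medskip
\noindent{\bf Organization of the paper:}
Section~\ref{sec:prelims} fixes the definitions. Sections~\ref{sec:cert} and~\ref{sec:query} prove Theorems~\ref{thm:cert} and~\ref{thm:query}, and form the complete proof of the $2/3$ bounds. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}.

\section{Preliminaries}
\label{sec:prelims}

Write $[n]=\{1,\dots,n\}$, and let $\log$ denote the base-two logarithm. A \emph{restriction} is a map $\rho\colon[n]\to\{0,1,\ast\}$. The variables in $\rho^{-1}(\ast)$ are \emph{free}, and $f|_\rho$ is the function of these variables obtained by fixing the others as $\rho$ prescribes. See \cite{BW02} for background on the measures below.

\begin{definition}[Block sensitivity and certificates]
A set of variables is \emph{sensitive} at $x$ if flipping all of them changes $f(x)$. Let $\bs(f,x)$ be the largest number of disjoint sensitive sets. Let $\fbs(f,x)$ be the largest total of nonnegative weights on the sensitive sets such that the sets containing any one variable weigh at most $1$ together. Let $\cert(f,x)$ be the size of a smallest \emph{certificate}, that is, a set of bits of $x$ that forces the value $f(x)$. The maxima over $x$ are $\bs(f)$, $\fbs(f)$ and $\cert(f)$.
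\end{definition}

\begin{fact}
\label{fact:cert}
We have $\bs(f)\le\fbs(f)\le\cert(f)$. If $f$ has a DNF with at most $t$ terms, each of width at most $w$, then $\cert(f)\le\max\{t,w\}$.
\end{fact}
\begin{proof}
Disjoint sets can all be given weight $1$, and a certificate meets every sensitive set. A $1$-input is certified by a true term, and a $0$-input by one false literal from each term.
\end{proof}

\begin{definition}[Query measures]
The measure $\D(f)$ is the least worst-case number of queries of a decision tree for $f$. For $\D_0(f)$ and $\D_1(f)$, only the queries answered $0$, respectively $1$, are counted. For $\D_\wedge(f)$ and $\D_\vee(f)$, a query may ask for the $\AND$, respectively the $\OR$, of any set of variables. For $\R(f)$ the algorithm is randomized and errs with probability at most $1/3$ on each input. For $\R_0(f)$ it never errs, but on each input it may give up with probability at most $1/2$.
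\end{definition}

\begin{fact}[see also \cite{LM19}]
\label{fact:query}
We have $\D_0(f)\le\D_\wedge(f)\le\D(f)$ and $\R(f)\le\R_0(f)\le\D(f)$. Negating all inputs exchanges $\D_0$ with $\D_1$ and $\D_\wedge$ with $\D_\vee$, and preserves $\R$, $\R_0$ and $\D$.
\end{fact}
\begin{proof}
Simulate an $\AND$ query by reading its variables until a $0$ appears. Replace giving up by a fair coin toss. The remaining claims are immediate from the definitions.
\end{proof}

\section{Negative Results I: Block Sensitivity and Certificate Complexity}
\label{sec:cert}

\CertThm*

All our functions are built on the following grid.

\begin{definition}[Selected and surviving cells]
\label{def:grid}
Take a grid with $a$ rows and $b$ columns, in which each cell $(i,j)$ holds a \emph{block} $x_{ij}\in\zone^\ell$. The cell $(i,j)$ is \emph{selected} if $x_{ij}=1^\ell$ and every other block in row $i$ is $0^\ell$. A cell \emph{survives} a restriction $\rho$ if it is selected in some input consistent with $\rho$.
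\end{definition}

\begin{lemma}
\label{lem:count}
At most $m/\ell+a$ cells survive a restriction with $m$ free variables.
\end{lemma}
\begin{proof}
At most $m/\ell$ blocks are entirely free. Any other surviving cell has a fixed bit in its block, and that bit must be $1$. Then no other cell in its row survives, so there are at most $a$ such cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Take $(a,b,\ell)=(k^2,k,k)$, and let $f(x)=1$ if and only if some cell is selected. This is a DNF with one term of width $k^2$ for each of the $k^3$ cells, so $\cert(f)\le k^3$. All $k^3$ blocks are sensitive at the all-zero input, so $\bs(f)\ge k^3$. In $f|_\rho$ only the terms of surviving cells remain, so $\cert(f|_\rho)\le m/k+k^2$ by Lemma~\ref{lem:count}. Fact~\ref{fact:cert} gives the other inequalities.
\end{proof}

\section{Negative Results II: Decision Tree Complexity}
\label{sec:query}

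\QueryThm*

\begin{definition}[Rubinstein's function with pointers]
\label{def:F}
Let $b\ge2$ be a power of two. In addition to its block, give each cell $(i,j)$ a \emph{veto bit} $z_{ij}$ and a \emph{list} $y_{ij}\colon[a]\to[b]$, stored as $a$ pointers of $\log b$ bits each. The cell $(i,j)$ \emph{wins} if
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=4em,itemsep=0pt]
\item it is selected;
\item all veto bits in row $i$ are $0$; and
\item $z_{r,\,y_{ij}(r)}=1$ for every row $r\ne i$.
\end{enumerate}
The function $F$ equals $1$ if and only if some cell wins.
\end{definition}

We first prove the lower bound and then give the algorithm.

\begin{lemma}
\label{lem:lower}
$\R(F)\ge ab/36$ and $\D_0(F)\ge ab/36-a$.
\end{lemma}
\begin{proof}
For $p\colon[a]\to[b]$, let $X_p$ be the input whose only $1$s are the $a$ veto bits $z_{i,p(i)}$. Call $(i,p(i))$ the \emph{hidden cell} of row $i$. No cell is selected, so $F(X_p)=0$. However, any one hidden cell can be made to win by changing that cell alone: set its block to $1^\ell$, its veto bit to $0$ and its list to $p$.

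Run an algorithm with error at most $1/3$ on $X_p$ for a uniformly random $p$, and say that it \emph{visits} a cell when it queries a bit of that cell. Fix a row $i$. The algorithm has to tell $X_p$ from the changed input, so it visits the hidden cell of row $i$ with probability at least $1/3$. Until that moment it sees only $0$s in row $i$. Hence, once its coins and the values $p(r)$ for $r\ne i$ are fixed, it searches the row in an order that does not depend on $p(i)$. The hidden cell is among the first $\lfloor b/6\rfloor$ cells in this order with probability at most $1/6$.

So with probability at least $1/3-1/6=1/6$, the algorithm visits more than $b/6$ cells of row $i$. Summing over the rows, it queries at least $ab/36$ distinct bits in expectation. This applies to deterministic algorithms too, and at most $a$ of these bits are $1$.
\end{proof}

\begin{lemma}
\label{lem:upper}
If $N$ cells survive $\rho$, then $\D(F|_\rho)\le N+O(a\log b+b\ell)$.
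\end{lemma}
\begin{proof}
Only a surviving cell can win. Starting from these cells, we discard cells that cannot win. Bits fixed by $\rho$ are read at no cost.
\begin{description}[itemsep=2pt]
\item[Step 1:] Read the first bit of the block of every surviving cell. By (W1), we may discard a cell unless its bit is the only $1$ read in its row. This takes at most $N$ queries and leaves at most one cell in each row.
\item[Step 2:] While there remain two cells $(i,j)$ and $(r,j')$, read the pointer $q=y_{ij}(r)$ and then the bit $z_{rq}$. If $z_{rq}=1$, discard $(r,j')$, which violates (W2). If $z_{rq}=0$, discard $(i,j)$, which violates (W3). There are fewer than $a$ rounds, each of at most $\log b+1$ queries.
\item[Step 3:] Accept if a cell remains and it satisfies (W1)--(W3). Checking this takes at most $b\ell+b+a(\log b+1)$ queries.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
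Again take $(a,b,\ell)=(k^2,k,k)$, so that $n=k^3(k+1+k^2\log k)$. With all variables free we have $N=k^3$, and Lemma~\ref{lem:upper} gives $\D(F)=O(k^3)$. By Lemma~\ref{lem:lower} and Fact~\ref{fact:query}, all five measures are $\Theta(k^3)$. With $m$ free variables we have $N\le m/k+k^2$ by Lemma~\ref{lem:count}, and Lemma~\ref{lem:upper} gives $\D(F|_\rho)\le m/k+O(k^2\log k)$. The claim about $\D_1$ and $\D_\vee$ follows from the last part of Fact~\ref{fact:query}.
\end{proof}

\section{Negative Results III: The Optimal Exponent for Query Complexity}
\label{sec:tight}

Long blocks reduce the number of candidates, but they make the final check expensive. We now move the redundancy from the blocks to the lists, of which the final check reads only one.

\TightThm*

\begin{definition}[Encoded pointers]
In Definition~\ref{def:F} take $(a,b,\ell)=(k,2k,1)$. Index the columns by the field $\F$ of order $2k$, and the rows by $k$ elements of $\F$. Let each list be the full table of a function $y_{ij}\colon\F\to\F$, stored in $2k\log(2k)$ bits. To win, a cell must satisfy \textup{(W1)--(W3)} and
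\begin{enumerate}[label=\textup{(W\arabic*)},start=4,leftmargin=4em]
\item $y_{ij}$ is given by a polynomial of degree less than $k$.
\end{enumerate}
The function $G$ equals $1$ if and only if some cell wins.
\end{definition}

The tables satisfying (W4) form a Reed--Solomon code \cite{RS60}. Two distinct ones agree at fewer than $k$ of the $2k$ points, so they differ in more than $k$ bits.

\begin{lemma}
\label{lem:G}
$\R(G)\ge k^2/18$, $\D_0(G)\ge k^2/18-k$, and $\D(G)=O(k^2)$.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lem:lower} needs one change. To make a hidden cell win, store in it the polynomial of degree less than $k$ that agrees with $p$ on the $k$ rows. The algorithm of Lemma~\ref{lem:upper}, with $N=2k^2$, also needs one change. In Step~3, check (W4) as well, using $O(k\log k)$ further queries.
\end{proof}

\begin{lemma}
\label{lem:G-restricted}
If $\rho$ has $m$ free variables, then $\D(G|_\rho)=O((m/k+k)\log k)$.
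\end{lemma}
\begin{proof}
Call a cell \emph{heavy} if more than $k$ bits of its list are free, and \emph{light} otherwise. At most $m/k$ cells are heavy. For a light cell, at most one table consistent with $\rho$ satisfies (W4). If there is none, discard the cell. Otherwise call this table its \emph{forced list}. It is known without any query, and the cell cannot win with any other list.

Let $S$ be the set of cells not yet discarded. While $S$ meets at least two rows, choose a row $r$ that meets $S$, a column $q$, and a set $T\subseteq S$ outside row $r$, as follows.
\begin{description}[itemsep=2pt]
\item[Case 1:] $S$ contains a heavy cell $(i,j)$. Let $r\ne i$ be any row that meets $S$, read $q=y_{ij}(r)$, and put $T=\{(i,j)\}$.
\item[Case 2:] All cells of $S$ are light. Let $r$ be a row that meets $S$ and contains at most half of it. Among the forced lists of the cells of $S$ outside row $r$, let $q$ be the most frequent value at $r$, and let $T$ be the set of those cells that give this value. Since there are $2k$ columns, $|T|\ge|S|/(4k)$.
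\end{description}
Now read $z_{rq}$. If it is $1$, discard all of row $r$, by (W2). If it is $0$, discard $T$, each of whose cells violates (W3) or (W4).

At most $k$ rounds discard a row, and at most $m/k$ others discard a heavy cell. Each remaining round multiplies $|S|$ by at most $1-1/(4k)$ and leaves $S$ nonempty. As $|S|\le2k^2$ at the start, there are at most $4k\ln(2k^2)$ such rounds, and they cost one query each. The other rounds cost $O(\log k)$ queries each.

At the end, reject if $S$ is empty. Otherwise $S$ lies in one row. Read the $2k$ one-bit blocks of that row, and accept if it has a selected cell that satisfies (W2)--(W4). This takes $O(k\log k)$ queries. No winning cell is ever discarded, so the answer is correct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The function $G$ has $2k^2(2+2k\log(2k))=\Theta(k^3\log k)$ variables. The other claims follow from Lemmas~\ref{lem:G} and~\ref{lem:G-restricted} and Fact~\ref{fact:query}.
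\end{proof}

\section{Conclusion}

The $2/3$ bounds of \cite{KMN26} all follow from one observation: a restriction to few variables leaves few cells of Rubinstein's grid that can be selected. Encoding the pointers then determines the exponent for $\D$. Some questions remain.
\begin{enumerate}[itemsep=2pt]
\item What is the right exponent for $\bs$, $\fbs$ and $\cert$? It lies between $1/2$ and $2/3$.
\item Can $\R$ and $\R_0$ always be condensed with exponent $1/2$, as $\D$ can?
\item Can the logarithmic factor in Theorem~\ref{thm:tight} be removed?
\end{enumerate}

\end{document}
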